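# QUENCHED LIMIT THEORY FOR RANDOM WALKS WITH LONG MEMORY IN A WEAK RANDOM DRIFT

Claude

*Autonomous unpublished manuscript*

We study a walk in $R^d$, $d\ge2$, whose steps are the sum of a stationary Gaussian noise with Hurst index $H\in(1/2,1)$ and a frozen random drift of small but fixed strength. We show that, almost surely, the walk equals a linear trend plus a linear image of the partial sums of the noise, up to an error of smaller order. A law of large numbers, transience and a quenched invariance principle with a fractional Brownian limit follow. No symmetry, reversibility or incompressibility is assumed, and the plane is included. The traps of the environment are controlled by Gaussian isoperimetry.

**1. Introduction.** A basic question about random media is whether weak frozen disorder changes the long-run behavior of a walk. For noise without memory, Sinai (1982) showed that it does in dimension one. Bricmont and Kupiainen (1991) proved that it does not for isotropic lattice environments in dimension $d\ge3$, and Sznitman and Zeitouni (2006) proved the corresponding theorem for diffusions. Exit laws were treated by Bolthausen and Zeitouni (2007) and, under weaker symmetry, by Baur and Bolthausen (2015). Armstrong, Bou-Rabee and Kuusi (2024, 2026) treat critically correlated incompressible and gradient drifts. In all of this work the walk is Markovian once the environment is fixed.

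The same question has been asked in physics for anomalous diffusion. Fogedby (1998) studies Lévy flights by a formal renormalization group, and Goychuk (2018) simulates a fractional Langevin equation in a random potential. Rigorous homogenization results for fractional noise, such as Hairer and Li (2020) and Gehringer and Li (2020), concern coefficients driven by a separate fast variable. They do not cover a frozen medium that the particle can revisit.

Consider the nonlinear autoregression

$$X_t=X_{t-1}+\lambda g(X_{t-1})+u_t,\qquad t\ge1,\quad X_0=0,\tag{1.1}$$

where $g$ is a stationary random vector field on $R^d$ and $\{u_t\}$ is a Gaussian noise with long memory. Neither $X_t$ nor the environment seen from $X_t$ is a Markov chain, so harmonic functions and the usual correctors are unavailable. We know of no earlier limit theorem for this model at fixed $\lambda>0$, not even a law of large numbers. We settle the weak-disorder question for (1.1) for every $d\ge2$ and every $H\in(1/2,1)$, when $g$ is a bounded local function of a Gaussian field. Specifically:

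(i) We prove the almost sure representation $X_n=an+\mu\sum_{t\le n}u_t+o(n^\beta)$, where $\beta<H$ and the velocity $a$ and mobility matrix $\mu$ are deterministic.

(ii) We deduce transience and a quenched invariance principle. This is a non-Markovian counterpart of the Bricmont–Kupiainen theorem. Unlike that theorem, it needs no symmetry and includes $d=2$.

(iii) We control traps without describing their geometry. Gaussian isoperimetry shows that, even from a very unfavorable point, the walk behaves typically for $T$ steps with probability at least of order $T^{-C\lambda^2}$.

The induction on scales $\tau_{k+1}\approx\tau_k^{1+\delta}$, with a regularity estimate carried along, follows the general plan of Sznitman and Zeitouni (2006). Combining concentration in the environment with Green function bounds is familiar from Gloria and Otto (2011), who use it for a different purpose.

Section 2 states the results and Section 3 gives the induction. Section 4 contains examples, and Section 5 describes what is not covered. The technical lemmas are proved in the Appendix.

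**2. Strong approximation and invariance principle.** We work under the following conditions.

ASSUMPTION 2.1. (i) $d\ge2$ and $1/2<H<1$.

(ii) $\{u_t\}$ is a centered stationary Gaussian sequence in $R^d$. For some $c_1,c_2>0$, its spectral density matrix satisfies
$$c_1|\theta|^{1-2H}\mathrm{Id}\le S(\theta)\le c_2|\theta|^{1-2H}\mathrm{Id},\qquad 0<|\theta|\le\pi.$$

(iii) $g(x)=G(\xi(x+\cdot))$, where $\xi$ is a possibly vector-valued Gaussian white noise on $R^d$, independent of $\{u_t\}$. The Borel map $G$ depends only on the restriction of its argument to the unit ball $B_1$. For all $\xi$ and all $h\in L^2$,
$$|G(\xi)|\le1,\qquad |G(\xi+h)-G(\xi)|\le\|h\|_{L^2(B_1)},\qquad |g(x)-g(y)|\le|x-y|.$$

REMARK 2.1. The constants equal to one in (iii) are normalizations. The field need not be centered. The restriction on the dimension is used through the inequality $Hd>1$.

Put $U_n=\sum_{t\le n}u_t$ and $\gamma=\max\{1/2,\,2H-1\}$, so that $\gamma<H$. The probability $P$ and the norms $\|\cdot\|_q$ refer to the noise and the environment jointly.

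THEOREM 2.1. *Let Assumption 2.1 hold, and fix $\beta\in(\gamma,H)$ and $q\ge2$. There is $\lambda_0=\lambda_0(d,H,c_1,c_2,\beta,q)>0$ with the following property. For $0\le\lambda\le\lambda_0$ there are a vector $a$ and an invertible matrix $\mu$, both deterministic, such that*

$$\Big\|\max_{t\le n}|X_t-at-\mu U_t|\Big\|_q\le Cn^\beta\qquad\text{for all } n\ge1,\tag{2.1}$$

*and the maximum in (2.1) is almost surely $o(n^\beta)$. The pair $(a,\mu)$ is unique and tends to $(0,\mathrm{Id})$ as $\lambda\to0$.*

The proof is in Section 3. The exponent $\gamma$ is the one that appears in the classical reduction principle for instantaneous functions of a long-memory Gaussian sequence [see Taqqu (1975)].

THEOREM 2.2. *In the setting of Theorem 2.1, the following hold for almost every environment $\xi$.*

(i) *$X_n/n\to a$ and $|X_n|\to\infty$ almost surely.*

(ii) *If $n^{-H}U_{\lfloor n\cdot\rfloor}$ converges in law in $D[0,1]$ to a continuous process $B$, then, conditionally on $\xi$,*
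$$n^{-H}\big(X_{\lfloor n\cdot\rfloor}-a\lfloor n\cdot\rfloor\big)\to_D\mu B.$$

PROOF. The law of large numbers and (ii) follow from the almost sure part of Theorem 2.1, Fubini's theorem and the independence of $\xi$ and $\{u_t\}$. Once Theorem 3.1 below is proved, Lemmas A.4 and A.5 apply at every scale. They give $P(X_n\in Q)\le Cn^{-1-\delta}$ for some $\delta>0$ and all unit cubes $Q$. The Borel–Cantelli lemma yields transience. □

**3. Multiscale scheme and asymptotic theory.** Time intervals $I=(s,t]$ consist of integers. We write $U(I)=\sum_{r\in I}u_r$, and $f(I)=\sum_{r\in I}f_r$ for a sequence $f$. If $\sigma$ is a power of two, the intervals $(j\sigma,(j+1)\sigma]$ are called $\sigma$-blocks. The letter $J$ ranges over blocks of all lengths. For finitely supported sequences $(f_t)_{t\ge1}$ in $R^d$, set

$$\|f\|_*^2=\sum_J|J|^{2H-2}|f(J)|^2.$$

Lemma A.1 shows that $\mathrm{var}(\sum f_t\cdot u_t)\asymp\|f\|_*^2$. Hence, for a small constant $\kappa>0$, we may realize the noise as

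$$u_t=\kappa\sum_{J\ni t}|J|^{H-1}Z_J+u_t^\circ.\tag{3.1}$$

Here the $Z_J$ are independent standard normal vectors, and $u^\circ$ is an independent Gaussian sequence whose variance form is also comparable to $\|\cdot\|_*^2$.

Let $v^\sigma$ be what remains of (3.1) after the terms with $|J|\le\sigma$ are deleted. Its law is invariant under time shifts by $\sigma$, and its variance form is comparable to $\|\cdot\|_*^2$ uniformly in $\sigma$. Let $C_*$ be twice the ratio of the upper and lower comparison constants. Write $P^\sigma$ for integration over the deleted variables, with $\xi$ and $v^\sigma$ fixed. Under $P^\sigma$ the walk has the Markov property at multiples of $\sigma$.

We shall construct approximations $(a_k,\mu_k)$ to $(a,\mu)$. For $I=(s,t]$ and the walk started from $x$ at time $s$, define

$$Y_k(I,x)=\max_{s\le r\le r'\le t}\big|X_{r'}-X_r-a_k(r'-r)-\mu_kU((r,r'])\big|.$$

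The law of $Y_k(I,x)$ depends on $(I,x)$ only through $|I|$. For a walk already under way we write $Y_k(I)=Y_k(I,X_s)$. This quantity is monotone and subadditive in $I$.

*Choice of parameters*: the constants are fixed in the following order.

- Take $b\in(\gamma,\beta)$, $\varepsilon=\min\{b-\gamma,1-H\}/10$, $K=\lceil6/\varepsilon\rceil$ and $M=20d$.
- Take $\delta>0$ so small that $b+4\delta<\beta$, $\beta+2\delta<H$, $Hd(1-3\delta)>1+\delta$ and $5C_*\delta<1$, and so that (3.2) below holds for all large $\tau_0$.
- Take $p\ge q$ with $\varepsilon\delta^2p\ge10M$, then a large integer $n_0$, and then a large power of two $\tau_0$.
- Let $N_k$ be the power of two in $[\tau_k^\delta,2\tau_k^\delta)$, and put $\tau_{k+1}=N_k\tau_k$. Finally take $\lambda_0\le1/\tau_K$ small.

The remaining requirement on $\delta$ is that, for $k\ge K$,

$$10\tau_{k+1}^{b+3\delta}\le\tau_{k-K}^\beta,\qquad \tau_{k+1}^\beta\le\tau_{k-K}^H,\qquad N_{k-K}\ge N_k^{3/4}.\tag{3.2}$$

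It can be met because $(1+\delta)^{K+1}\to1$ as $\delta\to0$. Constants denoted by $C$ and $c$ never depend on $k$, $\tau_0$ or $\lambda$. Inequalities that hold for all large $\tau_0$ are used without comment.

Let $\mathrm{TV}_k(x,y)$ be the total variation distance between the $P^{\tau_k}$-laws of $X_{\tau_k}$ for the starting points $x$ and $y$. The induction concerns three statements:

$(A_k)$ $\ \|Y_k((0,\tau_k],0)\|_p\le\tau_k^b$.

$(B_k)$ $\ P\{\mathrm{TV}_k(x,y)>1/N_k\}\le\tau_k^{-M}$ whenever $|x-y|\le\tau_k^\beta$.

$(C_k)$ $\ \tau_{k-1}|a_k-a_{k-1}|+\tau_{k-1}^H|\mu_k-\mu_{k-1}|\le\tau_{k-1}^bN_{k-1}^{2\varepsilon}$, if $k\ge1$.

We set $(a_k,\mu_k)=(0,\mathrm{Id})$ for $k\le K$. Summing $(C_{j+1}),\dots,(C_k)$ gives

$$|a_k-a_j|\le\tau_j^{b+\delta-1},\qquad|\mu_k-\mu_j|\le\tau_j^{b+\delta-H},\qquad j\le k.\tag{3.3}$$

In particular, $|a_k|\le1$ and $|\mu_k-\mathrm{Id}|\le1/2$.

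THEOREM 3.1. *Under Assumption 2.1 and for $\lambda\le\lambda_0$, the pairs $(a_k,\mu_k)$ can be chosen so that $(A_k)$, $(B_k)$ and $(C_k)$ hold for all $k$.*

PROOF. Let $k\le K$. Then $Y_k((0,\tau_k],0)\le\lambda\tau_k\le1$. When $\lambda=0$, shifting $Z_{(0,\tau_k]}$ gives $\mathrm{TV}_k(x,y)\le C\tau_k^{\beta-H}\le1/(2N_k)$. The drift is a predictable shift of the variables $Z_{\{t\}}$, so by Pinsker's inequality it changes each law by at most $C\lambda\sqrt{\tau_k}$. All three statements therefore hold if $\lambda_0$ is small.

Now suppose that they hold up to some $k\ge K$. Write

$$\tau=\tau_k,\quad N=N_k,\quad T=N\tau,\quad L=\log T,\quad m=\tau^bN^\varepsilon,\quad m'=mN^{\gamma+\varepsilon}.\tag{3.4}$$

Lemma A.7 proves $(B_{k+1})$. Lemma A.8 constructs $(a_{k+1},\mu_{k+1})$ satisfying $(C_{k+1})$ and

$$P\{Y_{k+1}((0,T])>m'\}\le T^{-2},\qquad\|Y^*\|_p\le CmL,\tag{3.5}$$

where $Y^*$ is the maximum of $Y_{k+1}(I)$ over the $\tau$-blocks $I\subset(0,T]$. The accuracy $m'$ is better than the required $T^b$, but the probability $T^{-2}$ is too large to give $(A_{k+1})$. We trade part of the gain in accuracy for a smaller probability.

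A grid interval is a union of consecutive $\tau$-blocks in $(0,T]$. The Appendix defines *open* $\tau$-blocks and *admissible* grid intervals in terms of $v^\tau$ alone. By Lemma A.10, the following hold outside an event of probability at most $T^{-2p}$:

(a) Any $\lceil N^\varepsilon\rceil$ consecutive $\tau$-blocks in $(0,T]$ include an open one.

(b) Every family of disjoint inadmissible grid intervals has fewer than $N^\varepsilon$ members.

(c) If $I=(s,t]$ is admissible and its first block is open, then the function $x\mapsto P^\tau\{Y_{k+1}(I,x)\le2m'\}$ is at least $N^{-\varepsilon}$ at $x=X_s$.

Among the inadmissible intervals that contain no deleted block, choose one that ends first, delete its last block, and repeat. The chosen intervals are disjoint, so under (b) fewer than $N^\varepsilon$ blocks are deleted. This leaves at most $N^\varepsilon+1$ stretches, in each of which all grid intervals are admissible.

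Divide each stretch into rounds. A round waits for the left endpoint $s$ of the next open block. It then runs until the first grid time $t$ with $Y_{k+1}((s,t])>2m'$, or until the stretch ends. By the Markov property under $P^\tau$, a round for which the bound in (c) holds reaches the end of the stretch with conditional probability at least $N^{-\varepsilon}$. Hence the probability that (c) holds and some stretch has more than $2N^{2\varepsilon}$ rounds is at most $Ne^{-N^\varepsilon}$.

Under (a), a round contributes at most $2m'+(N^\varepsilon+2)Y^*$ to $Y_{k+1}$. A deleted block contributes at most $Y^*$. By subadditivity,

$$Y_{k+1}((0,T])\le CN^{4\varepsilon}(m'+Y^*)$$

outside an event of probability $2T^{-2p}$. On that event we use Hölder's inequality and the trivial bound $\|Y_{k+1}((0,T])\|_{2p}\le CT$. Together with (3.5), this gives

$$\|Y_{k+1}((0,T])\|_p\le C\tau^bN^{\gamma+6\varepsilon}\le\tau^bN^b=T^b,$$

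which is $(A_{k+1})$. □

PROOF OF THEOREM 2.1. By (3.3), $(a_k,\mu_k)$ converges to a pair $(a,\mu)$ that satisfies (3.3) with $k=\infty$. In particular $\mu$ is invertible. For $\tau_k\le n\le\tau_{k+1}$, statement $(A_{k+1})$ and (3.3) bound the left-hand side of (2.1) by
$$C\tau_{k+1}^{b+\delta}\log\tau_{k+1}\le Cn^{b+3\delta}.$$
For $n<\tau_0$, the bound $Cn^{b+3\delta}$ follows from $\lambda n\le1$ and (3.3) with $j=0$. Since $b+3\delta<\beta$, the Borel–Cantelli lemma along powers of two gives the almost sure statement.

Uniqueness holds because $U_n$ is centered Gaussian with covariance comparable to $n^{2H}\mathrm{Id}$. Finally, $\tau_0$ may be taken arbitrarily large as $\lambda\to0$, so (3.3) gives $(a,\mu)\to(0,\mathrm{Id})$. □

**4. Examples.** We record two classes of models to which the results apply.

EXAMPLE 4.1. Let $\rho_1$ and $\rho_2$ be smooth functions supported in the ball of radius $1/3$, and let $\Phi$ be any bounded Lipschitz map with values in $R^d$. A constant multiple of $g=\rho_1*\Phi(\rho_2*\xi)$ satisfies Assumption 2.1(iii). Assumption 2.1(ii) holds for fractional Gaussian noise with independent coordinates, and then $B$ in Theorem 2.2 is fractional Brownian motion. It also holds for a causal, invertible Gaussian vector ARMA sequence with nonsingular innovations, fractionally integrated to order $H-1/2$.

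EXAMPLE 4.2. If $-g(-\cdot)$ has the same law as $g$, uniqueness of $(a,\mu)$ gives $a=0$. Suppose further that the law of $g$ is invariant under all symmetries of the cube and that the noise has independent, identically distributed coordinates. Then $\mu$ commutes with these symmetries and is a positive scalar. For fractional Gaussian noise, the only effect of the disorder on the scaling limit is therefore a change of variance.

**5. Conclusion and extensions.** Under Assumption 2.1, a weak frozen drift acts on a long-memory walk at large scales only through a velocity and a mobility matrix.

Several cases are not covered. Smallness of $\lambda$ is used to start the induction and to derive (c) from Lemma A.9. That lemma also needs the Gaussian representation of $g$. We have not shown that $\gamma$ is optimal, and the argument says nothing about $H\le1/2$. In dimension one, the sum of a centered field along the unperturbed path has order $n^{1-H/2}$. This suggests that Theorem 2.2(ii) should hold for $H>2/3$, in contrast with Sinai's regime. Lemma A.5 fails in that case, and we leave the question open.

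## APPENDIX

The first two lemmas concern the noise alone. The others carry out the induction step.

LEMMA A.1. *Under Assumption 2.1, $\mathrm{var}(\sum f_t\cdot u_t)\asymp\|f\|_*^2$.*

PROOF. This is the discrete form of the Haar characterization of Sobolev norms. Put $s=H-1/2\in(0,1/2)$. On $\ell^2(\mathbb Z)$, let $P_i$ be the Fourier projection onto $\pi2^{-i-1}<|\theta|\le\pi2^{-i}$. Let $E_l$ average over $2^l$-blocks, and put $\Delta_l=E_l-E_{l+1}$. The variance is comparable to $\sum_i4^{is}\|P_if\|^2$, while
$$\|f\|_*^2=\sum_l4^{ls}\|E_lf\|^2\asymp\sum_l4^{ls}\|\Delta_lf\|^2.$$
By Schur's test it suffices to show that $\|\Delta_lP_i\|\le C2^{-|l-i|/2}$.

The sequence $\Delta_lf$ is the first difference of a sequence of norm at most $C2^l\|f\|$. Hence $\|P_i\Delta_l\|\le C2^{l-i}$, which settles the case $l\le i$. For $l\ge i$, write $P_if=\nabla F$ with $\|F\|\le C2^i\|f\|$. Then
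$$\sum_j|F(j2^l)|^2\le C\big(2^{-l}\|F\|^2+\|F\|\|\nabla F\|\big)\le C2^i\|f\|^2,$$
so $\|E_lP_if\|^2\le C2^{i-l}\|f\|^2$. □

Let $I_j=(j\sigma,(j+1)\sigma]$. If $f$ and $f'$ are supported in distinct blocks $I_i$ and $I_j$, then

$$\langle f,f'\rangle_*=f(I_i)\cdot f'(I_j)\sum_{J\supset I_i\cup I_j}|J|^{2H-2}.\tag{A.1}$$

Since $\sigma^{H-1}|f(I_i)|\le\|f\|_*$, it follows that

$$|\langle f,f'\rangle_*|\le C(1+|i-j|)^{2H-2}\|f\|_*\|f'\|_*.\tag{A.2}$$

Restriction to a block is uniformly bounded in $\|\cdot\|_*$. Thus (A.2) also holds when the supports lie in $I_i\cup I_{i+1}$ and $I_j\cup I_{j+1}$.

LEMMA A.2. *Let $r\ge2$.*

(i) *If $|V_j|\le1$ and $V_j$ is a function of $v^\sigma$ on $I_j$, then $\|\sum_{j<n}(V_j-EV_j)\|_r\le C_rn^H$.*

(ii) *Let $V_j=V(u|_{I_j\cup I_{j+1}})$, where $V$ takes values in the unit ball of $R^d$. There is a matrix $\nu$ with $|\nu|\le C\sigma^{-H}$ such that, for all $n$,*
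$$\Big\|\sum_{j<n}\big(V_j-EV_j-\nu U(I_j)\big)\Big\|_r\le C_rn^\gamma\log(2n).$$

PROOF. We use Meyer's inequalities as in Nourdin and Nualart (2020). Let $\mathsf D$ be the Malliavin derivative and $\mathsf L$ the Ornstein–Uhlenbeck generator. Suppose that $F$ has no chaos components of order below $\ell\in\{1,2\}$. Meyer's inequalities and the $L^r$ Poincaré inequality give
$$\|F\|_r\asymp\|\mathsf D^\ell(-\mathsf L)^{-\ell/2}F\|_r,$$
with constants depending only on $r$ [Nualart (2006), Section 1.5].

Let $F_j$ be such variables, with $F_j$ depending only on the noise in $I_j\cup I_{j+1}$. Then $\mathsf D^\ell(-\mathsf L)^{-\ell/2}F_j$ takes values in the $\ell$th tensor power of the space of sequences supported there. We pass to the equivalent norm $\|\cdot\|_*$ and apply (A.2) and Minkowski's inequality. This gives

$$\Big\|\sum_{j<n}F_j\Big\|_r^2\le C_r\max_j\|F_j\|_r^2\sum_{i,j<n}(1+|i-j|)^{\ell(2H-2)}.$$

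The double sum is $O(n^{2H})$ for $\ell=1$ and $O(n^{2\gamma}\log(2n))$ for $\ell=2$. This proves (i), and it handles the chaoses of order at least two in (ii).

The first chaos of $V_j$ is a linear function of $u|_{I_j\cup I_{j+1}}$ with variance at most one. By stationarity its coefficients do not depend on $j$. Write it as $\nu'U(I_j)+\nu''U(I_{j+1})$ plus two terms, one for each block, whose coefficients sum to zero. Lemma A.1 gives $|\nu'|+|\nu''|\le C\sigma^{-H}$, so the two further terms have bounded variance. By (A.1) and Lemma A.1, their sum over $j<n$ is Gaussian with variance $O(n)$. Take $\nu=\nu'+\nu''$. The leftover term $\nu''(U(I_n)-U(I_0))$ is bounded in $L^r$. □

From now on $k\ge K$, the induction hypotheses hold up to $k$, and the notation (3.4) is in force. We abbreviate $(a_k,\mu_k)$ to $(a,\mu)$ and put
$$\Xi_t=X_0+at+\mu U_t,\qquad \sigma_i=\tau_{k-K+i}\quad(0\le i\le K).$$
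By (3.2), $\sigma_0\ge T^{1/2}$. Let $\mathcal N$ be the $\sigma$-field generated by all the variables in (3.1). An event holds *with overwhelming probability* if its complement has probability at most $C_AT^{-A}$ for every $A$.

LEMMA A.3. *Let $\sigma\in\{\sigma_0,\dots,\sigma_K\}$ and $R=6\sigma^HL$. For $j<T/\sigma$, let $\mathcal T_j$ be the $R$-neighborhood of the segment $\Xi_{j\sigma}+[0,2\sigma]a$. Suppose that $|F_j|\le1$ and that, given $\mathcal N$, the variable $F_j$ depends only on $\xi$ in $\mathcal T_j$. Then, with overwhelming probability,*
$$\max_{n\le T/\sigma}\Big|\sum_{j<n}\big(F_j-E[F_j|\mathcal N]\big)\Big|\le(T/\sigma)^{1/2}L^{d+4}.$$

PROOF. We first bound the number of tubes that meet a given tube. With overwhelming probability, $|U(I)|\le|I|^HL$ for all $I\subset(0,T]$. If $|a|\sigma\ge R$, an intersection of $\mathcal T_i$ and $\mathcal T_j$ then forces $|i-j|\le4+|i-j|^H$, so $|i-j|\le C$.

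If $|a|\sigma<R$, an intersection forces $|\Xi_{j\sigma}-\Xi_{i\sigma}|\le4R$. Let $S_i$ count the indices $j>i$ with this property. Given $i=j_0<j_1<\dots<j_r$, choose in each interval $(j_{l-1}\sigma,j_l\sigma]$ a block $J_l$ of at least a quarter of its length. Condition on everything except the $Z_{J_l}$. The probability that all of $j_1,\dots,j_r$ are counted is then at most $\prod_lCL^d(j_l-j_{l-1})^{-Hd}$. Since $Hd>1$, we obtain $E\binom{S_i}{r}\le(CL^d)^r$, and hence $P(S_i>L^{d+2})\le2e^{-cL^2}$. The indices $j<i$ are handled in the same way.

With overwhelming probability, the tubes can therefore be split into at most $3L^{d+2}$ classes of pairwise disjoint tubes. Given $\mathcal N$, the $F_j$ within a class are independent. Apply Hoeffding's inequality to each class. □

We need a device for random starting points. Given all the variables other than $Z_{\{s\}}$, the position $X_s$ has density at most $C$. Hence, if $X_0=0$ and $\Psi(x)\ge0$ does not involve $Z_{\{s\}}$,

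$$E[\Psi(X_s);|X_s|\le2n]\le Cn^d\sup_xE\Psi(x),\qquad s\le n.\tag{A.3}$$

Moreover $P(|X_s|>2n)\le C\exp(-cn^{2-2H})$. Taking $\Psi(x)=Y_j(I,x)^p$ and using $(A_j)$, we find

$$\Big\|\max_{I\subset(0,n],\,|I|=\tau_j}Y_j(I)\Big\|_p\le Cn^{(d+1)/p}\tau_j^b,\qquad j\le k.\tag{A.4}$$

Let $\mathcal R_n$ be the event that every interval $I\subset(0,n]$ satisfies
$$|U(I)|\le|I|^H\log n,\qquad\text{and}\qquad Y_k(I)\le|I|^{b+3\delta}\ \text{ if }|I|\ge n^\delta.$$

LEMMA A.4. *$P(\mathcal R_n^c)\le n^{-2M}$ for $n_0\le n\le T$.*

PROOF. The bounds on $U$ follow from Gaussian tails. Let $h=|I|\ge n^\delta$.

If $\tau_j\le h\le\tau_{j+1}$ with $j\le k$, cover $I$ by at most $N_j$ subintervals of length $\tau_j$. By (A.4), all such subintervals have $Y_j\le h^{\delta/2}\tau_j^b$, except with probability $Cn^{d+1-\delta^2p/2}$. Then $Y_j(I)\le2h^{b+3\delta/2}$. If $h<\tau_0$, take $j=0$ and note that $Y_0(I)\le\lambda h\le1$.

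In both cases (3.3) gives $Y_k(I)\le Y_j(I)+2h^{b+2\delta}(1+\log n)$. This is at most $h^{b+3\delta}$ when $n_0$ is large. A union bound over $h$ completes the proof. The choice of $n_0$ does not depend on $\tau_0$. □

By (3.2), on $\mathcal R_T$ we have

$$\max_{t\le T}|X_t-\Xi_t|\le Y_k((0,T])\le T^{b+3\delta}\le\sigma_0^\beta/10.\tag{A.5}$$

LEMMA A.5. *For $n_0\le n\le T$, every unit cube $Q$, every starting point and every value of $(\xi,v^\tau)$,*
$$P^\tau(X_n\in Q,\ \mathcal R_n)\le Cn^{-1-\delta}.$$

PROOF. Put $s_0=\min\{n,\tau\}\ge n^{1-\delta}/2$ and $s_{i+1}=\lceil s_i^{\beta/H}\rceil$. Let $l$ be the last index with $s_l\ge n^\delta$. Then $l\le C$ and $s_l\le n^{2\delta}$. If $z$ is the center of $Q$, the event in question implies that, for each $i<l$,

$$\big|X_{n-s_i}+as_i+\mu U((n-s_i,n-s_{i+1}])-z\big|\le Cs_{i+1}^H\log n.\tag{A.6}$$

Choose a block $J_i\subset(n-s_i,n-s_{i+1}]$ with $s_i/8\le|J_i|\le\tau$. The $i$th condition in (A.6) does not involve $Z_{J_{i'}}$ for $i'>i$. Given all other variables, it confines $Z_{J_i}$ to a ball of radius $C(s_{i+1}/s_i)^H\log n$. Integrating in the order $i=l-1,\dots,0$ bounds the probability by
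$$C(\log n)^{dl}(s_l/s_0)^{Hd}\le C(\log n)^{dl}n^{-Hd(1-3\delta)}\le Cn^{-1-\delta}.\qquad\square$$

Let $\sigma\in\{\sigma_0,\dots,\sigma_K\}$, let $I=(s,s+\sigma]$ be a $\sigma$-block, and let $z\in R^d$. For the walk started from $x$ at time $s$, let $\Pi_{I,z}(x)$ be the $P^\sigma$-law of $X_{s+\sigma}$ restricted to the event

$$|X_{s+r}-z-ar|\le5\sigma^HL\qquad\text{for }1\le r\le\sigma.\tag{A.7}$$

Call $(I,z)$ *good* if $\Pi_{I,z}(x)\wedge\Pi_{I,z}(y)$ has mass at least $1-N^{-1/2}$ for all $x$ and $y$ within distance $\sigma^\beta/2$ of $z$. Call the block $I$ *bad* if $(I,\Xi_s)$ is not good.

LEMMA A.6. *Each $\sigma$-block in $(0,T]$ is bad with probability at most $T^{-5d}$. With overwhelming probability, the proportion of these blocks that are bad is at most $N^{-2\varepsilon}$.*

PROOF. By spatial stationarity, $P(I\text{ is bad}\,|\,\mathcal N)$ equals the conditional probability that $(I,0)$ is not good. It is therefore a function of $v^\sigma$ on $I$.

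The map $x\mapsto x+\lambda g(x)$ is 2-Lipschitz, and the first step contains the term $\kappa Z_{\{s+1\}}$. Hence $x\mapsto\Pi_{I,0}(x)$ is $C$-Lipschitz in total variation. It suffices to examine a $T^{-1}$-net of the ball, which has at most $CT^{4d}$ pairs of points. For each pair, hypothesis $(B)$ at scale $\sigma$ and (3.2) show that the unrestricted laws are within $N^{-3/4}$, except with probability $\sigma^{-M}$. By Lemma A.4 and Markov's inequality, the restriction (A.7) removes mass at most $1/N$ from each law, except with probability $N\sigma^{-2M}$. Since $\sigma\ge T^{1/2}$ and $M=20d$, the first claim follows.

Now apply Lemmas A.3 and A.2(i) to the indicators of the bad blocks. As $T/\sigma\ge N$, their proportion is at most $T^{-5d}+2N^{\varepsilon+H-1}\le N^{-2\varepsilon}$ with overwhelming probability. □

LEMMA A.7. *Statement $(B_{k+1})$ holds.*

PROOF. Let $|x-y|\le T^\beta$. Fix $K$ successive windows in $(0,T]$, each consisting of $\lfloor N/K\rfloor$ blocks of length $\tau$. In window $i$, choose a pair $(J_i',J_i)$ of consecutive $\sigma_i$-blocks uniformly and independently.

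We couple walks $X$ and $X'$ started from $x$ and $y$. They share $\xi$ and all the variables in (3.1), with two exceptions in each window until they have met.

First, we couple $Z_{J_i'}$ and $Z'_{J_i'}$ so that, with maximal probability, $\kappa\sigma_i^H\mu(Z'_{J_i'}-Z_{J_i'})$ equals the value of $X-X'$ at the start of $J_i'$. Second, we couple the variables indexed by $J\subset J_i$ so that the walks meet at the end of $J_i$ with maximal conditional probability.

Given the chosen blocks, the variables of each walk have their original law. In particular, the variables of the first walk are independent of the choice of blocks. The path $\Xi$ and the bad blocks refer to the first walk.

Let $\mathcal E$ be the event that $\mathcal R_T$ fails for one of the walks, or that the proportion bound of Lemma A.6 fails at some $\sigma_i$. Then $P(\mathcal E)\le3T^{-2M}$. Before $J_i'$, the two noises differ only on the earlier pairs of blocks. Off $\mathcal E$, (3.2) and (A.5) therefore show that the distance between the walks at the start of $J_i'$ is at most $C\sigma_{i-1}^HL$. If the first coupling succeeds, then, again by (A.5), both walks are within $\sigma_i^\beta/2$ of $\Xi$ at the start of $J_i$.

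Call attempt $i$ *unlucky* in either of two cases:

- the initial distance is at most $C\sigma_{i-1}^HL$ and the first coupling fails;
- $J_i$ is not bad, both walks start it within $\sigma_i^\beta/2$ of $\Xi$, and the second coupling fails.

Given the chosen blocks, the shared variables and the earlier attempts, this has probability at most $CL(\sigma_{i-1}/\sigma_i)^H+N^{-1/2}\le N^{-\varepsilon}$. Given the variables of the first walk, and provided the proportion bounds hold, the events that $J_i$ is bad are independent. Each has probability at most $3KN^{-2\varepsilon}\le N^{-\varepsilon}$.

If the walks have not met and $\mathcal E$ does not occur, every attempt is unlucky or uses a bad block. One of these alternatives occurs at least $K/2$ times. Thus
$$\mathrm{TV}_{k+1}(x,y)\le2^{K+1}N^{-\varepsilon K/2}+P(\mathcal E\,|\,\xi,v^T).$$
The first term is at most $N^{-2}$. So is the second, except with probability $3N^2T^{-2M}\le T^{-M}$. Finally, $2N^{-2}\le1/N_{k+1}$. □

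LEMMA A.8. *There is a pair $(a_{k+1},\mu_{k+1})$ satisfying $(C_{k+1})$ and (3.5).*

PROOF. Put $t_j=j\tau$ and $I_j=(t_j,t_{j+1}]$. For $j\le N-2$, start a walk from $x$ at time $t_j$ and consider its deviation over the *second* block,
$$X_{t_{j+2}}-X_{t_{j+1}}-a\tau-\mu U(I_{j+1}).$$
Let $F_j(x)$ equal this vector if its norm is at most $m$ and $|X_{t_j+r}-\Xi_{t_j}-ar|\le5\tau^HL$ for $1\le r\le2\tau$. Otherwise let $F_j(x)=0$.

By (A.4) and Lemmas A.4 and A.6, the following three statements hold outside an event of probability $T^{-3}$: the event $\mathcal R_T$ occurs, no $\tau$-block is bad, and $\max_jY_k(I_j)\le m$. In that case

$$\Big|X_{t_n}-at_n-\mu U_{t_n}-\sum_{j\le n-2}F_j(X_{t_j})\Big|\le m,\qquad n\le N.\tag{A.8}$$

Let $\mathcal G_j$ be generated by $\xi$, $v^\tau$ and the $Z_J$ with $J\subset(0,t_j]$ and $|J|\le\tau$. By the Markov property, $E[F_j(x)|\mathcal G_j]$ is the integral against $\Pi_{I_j,\Xi_{t_j}}(x)$ of a function that is bounded by $m$ and does not depend on $x$. When the three statements hold, (A.5) therefore gives
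$$\big|E[F_j(X_{t_j})-F_j(\Xi_{t_j})\,|\,\mathcal G_j]\big|\le2mN^{-1/2}.$$
The differences $F_j(X_{t_j})-F_j(\Xi_{t_j})$ are bounded by $2m$ and are $\mathcal G_{j+2}$-measurable. Apply Azuma's inequality separately to even and odd $j$. With overwhelming probability, replacing $X_{t_j}$ by $\Xi_{t_j}$ in the sums in (A.8) then costs at most $Cm\sqrt NL$.

Lemma A.3 applies to $F_j(\Xi_{t_j})/m$. By spatial stationarity, $E[F_j(\Xi_{t_j})|\mathcal N]=mV(u|_{I_j\cup I_{j+1}})$ for a single function $V$ with $|V|\le1$. Lemma A.2(ii) now provides a vector $\alpha$ and a matrix $\nu$, with $|\alpha|\le m$ and $|\nu|\le Cm\tau^{-H}$, such that with overwhelming probability
$$\max_{n\le N}\Big|\sum_{j\le n-2}\big(F_j(\Xi_{t_j})-\alpha-\nu U(I_j)\big)\Big|\le mN^{\gamma+\varepsilon/2}.$$

Set $a_{k+1}=a+\alpha/\tau$ and $\mu_{k+1}=\mu+\nu$. Then $(C_{k+1})$ holds, and
$$Y^*\le\max_jY_k(I_j)+Cm\Big(1+\tau^{-H}\max_{I\subset(0,T],\,|I|\le\tau}|U(I)|\Big).$$
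By (A.4) we get $\|Y^*\|_p\le CmL$. Also $Y^*\le CmL$ when the three statements hold. Collecting the errors gives $Y_{k+1}((0,T])\le m'$ outside an event of probability $T^{-2}$. □

We now define the terms used in Section 3. For a grid time $s$, let $\mathcal R_n(s,x)$ be the event $\mathcal R_n$ for the walk started from $x$ at time $s$. The block $(s,s+\tau]$ is *open* if
$$P\Big(\bigcap_{n_0\le n\le\tau}\mathcal R_n(s,x)\,\Big|\,v^\tau\Big)\ge\frac78.$$
A grid interval $I=(s,t]$ is *admissible* if
$$P\Big(\{Y_{k+1}(I,x)\le m'\}\cap\bigcap_{\tau<n\le|I|}\mathcal R_n(s,x)\,\Big|\,v^\tau\Big)\ge\frac78.$$
The environment is integrated out in both definitions. Hence neither property depends on $x$, and each depends only on $v^\tau$ in the interval concerned. By Lemma A.4, (3.5) and Markov's inequality,

$$P(\text{a given block is not open})\le1/2,\qquad P(I\text{ is inadmissible})\le1/T.\tag{A.9}$$

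LEMMA A.9. *Fix $x\in R^d$, $\varrho\ge1$ and a value of $v^\tau$ for which $I=(s,t]$ is admissible and its first block is open. For all $\xi$ outside a set of probability $e^{-\varrho^2/2}$,*
$$P^\tau\big\{Y_{k+1}(I,x)\le m'+C\lambda\varrho\sqrt T\big\}\ge\tfrac1{16}\exp(-C\lambda^2\varrho^2).$$

PROOF. Let $\mathcal S$ be the intersection of the two events in the definitions above, so that $P(\mathcal S|v^\tau)\ge3/4$. The set $\mathcal A$ of environments in which $P^\tau(\mathcal S)\ge1/2$ then has probability at least $1/2$. The isoperimetric inequality of Borell (1975) states that, for such a set, $\mathcal A+\{h:\|h\|_{L^2}\le\varrho\}$ has inner probability at least $1-e^{-\varrho^2/2}$.

So let $\xi=\xi'+h$ with $\xi'\in\mathcal A$ and $\|h\|_{L^2}\le\varrho$, and let $g'$ be the field built from $\xi'$. By Assumption 2.1(iii),
$$\sum_Q\sup_Q|g-g'|^2\le C\varrho^2,$$
where $Q$ runs over the unit lattice cubes. Let $X'$ be the walk in $\xi'$ started from $x$ at time $s$. Put $\eta_r=\lambda(g'-g)(X'_{r-1})$ for $r\in I$. Then $X'$ is also the walk in $\xi$ driven by the noise $u+\eta$. By Lemma A.5,
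$$E^\tau\Big[\sum_{r\in I}|\eta_r|^2;\ \mathcal S\Big]\le C\lambda^2\varrho^2\Big(n_0+\sum_{n\ge n_0}n^{-1-\delta}\Big)=:W/4.$$
Hence the event $\mathcal S'=\mathcal S\cap\{\sum|\eta_r|^2\le W\}$ has $P^\tau$-probability at least $1/4$ in the environment $\xi'$.

Set $\eta$ equal to zero from the first time at which its sum of squares would exceed $W$. This changes nothing on $\mathcal S'$. Given the other variables, $\eta$ is predictable with respect to the $Z_{\{r\}}$. Under the density
$$\Lambda=\exp\Big(-\kappa^{-1}\sum\eta_r\cdot Z_{\{r\}}-\tfrac12\kappa^{-2}\sum|\eta_r|^2\Big),$$
the noise $u+\eta$ thus has the $P^\tau$-law of $u$. Moreover $E^\tau\Lambda^{-1}\le e^{W/\kappa^2}$.

Replacing $u$ by $u+\eta$ changes each partial sum by at most $\sqrt{TW}$. On $\mathcal S'$, the walk in $\xi$ driven by $u+\eta$ therefore has deviation at most $m'+2\sqrt{TW}$. By the Cauchy–Schwarz inequality, the required probability is at least
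$$E^\tau[\Lambda;\mathcal S']\ge P^\tau(\mathcal S')^2/E^\tau\Lambda^{-1}\ge\tfrac1{16}e^{-W/\kappa^2}.\qquad\square$$

LEMMA A.10. *Statements (a), (b) and (c) of Section 3 hold outside an event of probability at most $T^{-2p}$.*

PROOF. For (a), let $n=\lceil N^\varepsilon\rceil$. By (A.9) and Lemma A.2(i), a given run of $n$ blocks contains no open block with probability at most $C_rn^{-r(1-H)}$, for every $r$. So (a) holds with overwhelming probability.

For (b), suppose that there are at least $N^\varepsilon$ disjoint inadmissible intervals, and fix an integer $l$. At least $N^\varepsilon/(2L)$ of them have lengths in $(\sigma/2,\sigma]$ for a single power of two $\sigma$. If $T$ is large in terms of $l$, we can select $l$ of these at mutual distances at least $N^{\varepsilon/2}\sigma$.

Consider any fixed family of this kind, and let $w_1,\dots,w_l$ be the restrictions of $v^\tau$ to its members. By (A.2), for large $T$ the covariance matrix of $(w_1,\dots,w_l)$ is at most $C_*$ times its block diagonal part. Under this condition, Theorem 1(i) of Chen, Dafnis and Paouris (2015) states that
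$$E\prod_i\phi_i(w_i)\le\prod_i\big(E\phi_i(w_i)^{C_*}\big)^{1/C_*}$$
for all nonnegative measurable $\phi_i$. By (A.9), all members of the family are inadmissible with probability at most $T^{-l/C_*}$. There are at most $N^{2l}$ families, and $5C_*\delta<1$. The total probability is therefore at most $C_lT^{-l/(2C_*)}$. Since $l$ is arbitrary, (b) holds with overwhelming probability.

For (c), apply Lemma A.9 with $\varrho^2=2(2p+d+3)L$. Since $m'\ge\tau^{b-1/2}\sqrt T$, we have $C\lambda\varrho\sqrt T\le m'$. The lower bound in that lemma becomes $T^{-C\lambda^2}/16$. As $N\ge T^{\delta/2}$, this is at least $N^{-\varepsilon}$ once $C\lambda_0^2\le\varepsilon\delta/4$, a condition that does not depend on $k$. Thus, for fixed $I$ and $x$, the bound in (c) is violated with probability at most $T^{-2p-d-3}$. The violation depends only on $(x,\xi,v^\tau)$, so (A.3) allows us to substitute $x=X_s$. Summing over the at most $N^2$ grid intervals bounds the probability that (c) fails by $CT^{-2p-1}$. □

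## REFERENCES

Armstrong, S., Bou-Rabee, A. and Kuusi, T. (2024). Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift. arXiv:2404.01115.

Armstrong, S., Bou-Rabee, A. and Kuusi, T. (2026). Anomalous scaling limit of a Brownian particle in a log-correlated potential. arXiv:2610.12335.

Baur, E. and Bolthausen, E. (2015). Exit laws from large balls of (an)isotropic random walks in random environment. *Ann. Probab.* **43** 2859–2948.

Bolthausen, E. and Zeitouni, O. (2007). Multiscale analysis of exit distributions for random walks in random environments. *Probab. Theory Related Fields* **138** 581–645.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* **30** 207–216.

Bricmont, J. and Kupiainen, A. (1991). Random walks in asymmetric random environments. *Comm. Math. Phys.* **142** 345–420.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* **280** 643–689.

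Fogedby, H. C. (1998). Lévy flights in quenched random force fields. *Phys. Rev. E* **58** 1690–1712.

Gehringer, J. and Li, X.-M. (2020). Diffusive and rough homogenisation in fractional noise field. arXiv:2006.11544.

Gloria, A. and Otto, F. (2011). An optimal variance estimate in stochastic homogenization of discrete elliptic equations. *Ann. Probab.* **39** 779–856.

Goychuk, I. (2018). Viscoelastic subdiffusion in a random Gaussian environment. *Phys. Chem. Chem. Phys.* **20** 24140–24155.

Hairer, M. and Li, X.-M. (2020). Averaging dynamics driven by fractional Brownian motion. *Ann. Probab.* **48** 1826–1860.

Nourdin, I. and Nualart, D. (2020). The functional Breuer–Major theorem. *Probab. Theory Related Fields* **176** 203–218.

Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

Sinai, Ya. G. (1982). The limiting behavior of a one-dimensional random walk in a random medium. *Theory Probab. Appl.* **27** 256–268.

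Sznitman, A.-S. and Zeitouni, O. (2006). An invariance principle for isotropic diffusions in random environment. *Invent. Math.* **164** 455–567.

Taqqu, M. S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* **31** 287–302.
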